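\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{{\mathbb R}}\newcommand{\Z}{{\mathbb Z}}\newcommand{\N}{{\mathbb N}}
\newcommand{\Ee}{{\mathbb E}}\newcommand{\tL}{\widetilde\Lambda}

\begin{document}
\title{Density Theorems for Exponential Systems\\ with Lacunary Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma\ni0$ be a finite set of non-negative integers. Kulikov, Ulanovskii and Zlotnikov found the completeness and frame radii of $\{t^\gamma e^{2\pi i\lambda t}:\lambda\in\Lambda,\gamma\in\Gamma\}$ for $\Lambda=\Z$. We treat arbitrary $\Lambda$. The density formulas of Beurling--Malliavin and Beurling, with the factor $\#\Gamma$, hold for all $\Lambda$ if and only if every maximal run of consecutive elements of $\Gamma$, except the first, has even length. For every other $\Gamma$, the completeness radius can be both smaller and larger than the density predicts.
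\end{abstract}

{\small\noindent\textbf{\textit{Keywords: }}completeness, frame, Beurling--Malliavin density, Birkhoff interpolation, Wronskian, Hermite polynomials}

\section{Introduction}

Let $\Lambda\subset\R$ be {\it discrete}, that is, without finite accumulation points, and let $E(\Lambda)=\{e^{2\pi i\lambda t}:\lambda\in\Lambda\}$. The supremum of those $a$ for which $E(\Lambda)$ is complete in $L^2(-a,a)$ is the {\it completeness radius} $CR(\Lambda)$. Asking for a frame instead, one gets the {\it frame radius} $FR(\Lambda)$.

Both are governed by densities. The uniform densities $D^-(\Lambda)$ and $D^+(\Lambda)$ are the lower and upper limits of $\#(\Lambda\cap J)/|J|$ over intervals $J$ with $|J|\to\infty$. A family of disjoint bounded intervals $J_n$ is {\it long} if $\sum|J_n|^2/(1+{\rm dist}(0,J_n)^2)=\infty$. The Beurling--Malliavin density $D^*(\Lambda)$ is the supremum of those $d$ for which $\#(\Lambda\cap J_n)\ge d|J_n|$ on some long family. One has $D^-\le D^*\le D^+$, and all three equal $1$ for $\Z$. In this normalization:

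\medskip
(A) $CR(\Lambda)=D^*(\Lambda)/2$, by the theorem of Beurling and Malliavin \cite{BM}.

(B) $FR(\Lambda)=D^-(\Lambda)/2$ for separated $\Lambda$, see \cite{B,L2,OU}.

\medskip
Suppose that each $e^{2\pi i\lambda t}$ is accompanied by its products with the {\it consecutive} powers $t,\dots,t^{n(\lambda)-1}$. Then (A) remains true if $\lambda$ is counted $n(\lambda)$ times. So does (B) when $n(\lambda)$ is bounded, see \cite[Theorem 1.3]{GRS}. The present paper is about powers with gaps.

\section{Statement of Problem and Results}

Given sets $\Gamma(\lambda)\subset\N_0=\{0,1,2,\dots\}$ containing $0$, put
$$E(\Lambda,\Gamma(\lambda))=\{t^\gamma e^{2\pi i\lambda t}:\lambda\in\Lambda,\ \gamma\in\Gamma(\lambda)\}.$$
We write $E(\Lambda,\Gamma)$ when all the sets equal $\Gamma$. The radii $CR$ and $FR$ are defined as before, and $CR_C$ refers to completeness in $C([-a,a])$. Neither $CR_C$ nor $FR$ exceeds $CR$.

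Kulikov, Ulanovskii and Zlotnikov \cite{KUZ} asked for the completeness and frame properties of these systems, and settled the case of $E(\Z,\Gamma)$.

\begin{theoremA}[\cite{KUZ}]
If $\Gamma\ni0$ has $n_e$ even and $n_o$ odd elements, then
$$CR(\Z,\Gamma)=\#\Gamma/2,\qquad CR_C(\Z,\Gamma)=FR(\Z,\Gamma)=\min\{n_e,\,n_o+1/2\}.$$
\end{theoremA}

Their proof rests on the periodicity of $\Z$, and we know of no earlier density theorem for general $\Lambda$ when $\Gamma$ has gaps. Below, $\Gamma$ is finite, $0\in\Gamma$ and $N=\#\Gamma$.

A {\it block} of $\Gamma$ is a maximal run of consecutive elements. The block containing $0$ is {\it initial}. Let $\omega(\Gamma)$ be the number of non-initial blocks of odd length, and call $\Gamma$ {\it paired} if $\omega(\Gamma)=0$. Thus $\{0,2,3\}$ and $\{0,1,5,6,9,10\}$ are paired, while $\{0,2\}$ and $\{0,3\}$ are not. Our main result says exactly when (A) and (B) survive.

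\begin{theorem}\label{t1}
{\rm(i)} If $\Gamma$ is paired, then for every discrete set $\Lambda$
$$CR(\Lambda,\Gamma)=CR_C(\Lambda,\Gamma)=\frac N2D^*(\Lambda),$$
and $FR(\Lambda,\Gamma)=\frac N2D^-(\Lambda)$ for every separated set $\Lambda$.

{\rm(ii)} If $\Gamma$ is not paired, there are separated sets $\Lambda_1,\Lambda_2$ such that
$$CR(\Lambda_1,\Gamma)<\frac N2D^-(\Lambda_1),\qquad CR(\Lambda_2,\Gamma)>\frac N2D^+(\Lambda_2).$$
In particular, all three formulas in {\rm(i)} fail for $\Lambda_1$.
\end{theorem}

The integers do not detect this dichotomy: for $\Gamma=\{0,3\}$ all radii in Theorem A equal $N/2$. Note also that $E(\Lambda_2,\Gamma)$ is complete on an interval whose length exceeds the number of its elements per unit of frequency.

In part (i) the set $\Gamma$ may vary from point to point.

\begin{theorem}\label{t2}
Let $\Lambda$ be discrete and let $\Gamma(\lambda)\subset[0,m]$ be paired sets, with $m\ge1$ fixed. Let $\tL$ be the multiset in which $\lambda$ occurs $\#\Gamma(\lambda)$ times. Then $E(\Lambda,\Gamma(\lambda))$ has $CR=CR_C=D^*(\tL)/2$. If $\Lambda$ is separated, then $FR=D^-(\tL)/2$.
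\end{theorem}

For arbitrary $\Gamma$, the error in the density formulas is controlled by $\omega(\Gamma)$.

\begin{theorem}\label{t3}
Let $\omega=\omega(\Gamma)$. For discrete and for separated $\Lambda$, respectively,
$$\frac{N-\omega}2D^*(\Lambda)\le CR_C(\Lambda,\Gamma)\le CR(\Lambda,\Gamma)\le\frac{N+\omega}2D^*(\Lambda),$$
$$\frac{N-\omega}2D^-(\Lambda)\le FR(\Lambda,\Gamma)\le\frac N2D^-(\Lambda).$$
For every $N\ge2$ and $\Gamma=\{0,1,\dots,N-2,N\}$, the constants $(N\pm1)/2$ in these inequalities cannot be improved, even for separated $\Lambda$.
\end{theorem}

The last two results show that incompleteness below the expected length is exceptional. The first extends the $L^2$ part of Theorem A. It also makes quantitative, for all $\Lambda$, a remark on finite deficiency stated in \cite{KUZ} for $\Z$.

\begin{theorem}\label{t4}
Put $\kappa=\sum_{\gamma\in\Gamma}\gamma-\binom N2$.

{\rm(i)} If $\Lambda$ is discrete and $b-a<ND^*(\Lambda)<\infty$, then the closed span of $E(\Lambda,\Gamma)$ in $C([a,b])$ has codimension at most $\kappa D^*(\Lambda)/(ND^*(\Lambda)-(b-a))$.

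{\rm(ii)} Let $\Lambda$ be a stationary ergodic random set of intensity $\rho>0$ with a fixed separation constant. Then $CR(\Lambda,\Gamma)=N\rho/2$ almost surely. In particular, this formula holds for every periodic set of density $\rho$.
\end{theorem}

\begin{theorem}\label{t5}
For every $0<\beta<N-1$ there is a non-zero homogeneous polynomial $Q$, depending only on $\Gamma$ and $\beta$, with the following property. If $\Lambda$ is discrete, $2a<\beta D^*(\Lambda)$, and a measure $\mu$ on $[-a,a]$ annihilates $E(\Lambda,\Gamma)$, then $f(z)=\int e^{2\pi izt}d\mu(t)$ satisfies $Q(f,f',f'',\dots)\equiv0$.
\end{theorem}

So $CR_C(\Lambda,\Gamma)\ge\frac{N-1}2D^*(\Lambda)$ for {\it every} $\Gamma$, unless $\Lambda$ lies in the zero set of a non-trivial entire solution of an algebraic differential equation. By Theorem A, the integers are such an exception.

The condition $\omega(\Gamma)=0$ is borrowed from Birkhoff interpolation. Atkinson and Sharma \cite{AS} showed that even blocks give uniqueness for polynomials, and Johnson \cite{J} treated trigonometric polynomials. The same condition appears in the Krein--Adler theorem on Wronskians, which is the source of our counterexamples.

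Section 3 contains the auxiliary results. In Section 4 we build the rational functions needed for the counterexamples. Sections 5 and 6 deal with completeness for paired and for non-paired sets, and Section 7 proves Theorems \ref{t4} and \ref{t5}. Frames, the proof of Theorem \ref{t3} and some open questions are left to Section 8.

\section{Auxiliary Lemmas}

Let $B_a$ be the space of entire functions of exponential type at most $2\pi a$ which are bounded on $\R$, and let $PW_a=B_a\cap L^2(\R)$. A measure $\mu$ annihilates $E(\Lambda,\Gamma(\lambda))$ exactly when its transform $f(z)=\int e^{2\pi izt}d\mu(t)$ satisfies
\begin{equation}\label{orth}
f^{(\gamma)}(\lambda)=0,\qquad\lambda\in\Lambda,\ \gamma\in\Gamma(\lambda).
\end{equation}
A function is called {\it real} if it is real on $\R$. Every $f\in B_a$ equals $f_1+if_2$ with real $f_1,f_2\in B_a$, and both inherit (\ref{orth}).

We use freely that $B_a$ is closed under differentiation and that its bounded subsets are normal families. We also use the Plancherel--P\'olya inequality
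\begin{equation}\label{pp}
\sum_{x\in X}\max_{|z-x|\le1}|f(z)|^2\le C\|f\|_2^2,\qquad f\in PW_a,\ X\subset\R\mbox{ separated}.
\end{equation}
By Cauchy's estimates it gives the upper frame bound for all our systems with separated $\Lambda$.

Three known results will be needed.

\begin{proposition}[Beurling--Malliavin \cite{BM}, see also \cite{Ko}]\label{bm}
Let $Z$ be a discrete real multiset. If a non-trivial $f\in B_a$ vanishes on $Z$, counting multiplicities, then $D^*(Z)\le2a$. If $D^*(Z)<2a$, such a function exists.
\end{proposition}

Define the Hermite polynomials by $e^{tz-z^2/2}=\sum H_j(t)z^j/j!$. They satisfy $H_j''-tH_j'=-jH_j$.

\begin{proposition}[Krein \cite{Kr}, Adler \cite{A}, see {\cite[Theorem 4.2]{GGM}}]\label{ka}
The Wronskian of the polynomials $H_\gamma$, $\gamma\in\Gamma$, has no real zeros if and only if $\Gamma$ is paired.
\end{proposition}

The next statement is a case of the theorem that Birkhoff problems satisfying the P\'olya condition are regular for generic nodes. That condition asks for at least $j+1$ data of order $\le j$ for each $j<kN$, and it clearly holds here.

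\begin{proposition}[Ferguson \cite{F}, see also \cite{LJR}]\label{fe}
If $k>\max\Gamma$, there are distinct real $v_1,\dots,v_k$ such that the $kN$ functionals $P\mapsto P^{(\gamma)}(v_i)$, $\gamma\in\Gamma$, are linearly independent on the polynomials of degree less than $kN$.
\end{proposition}

Our first lemma is the Rolle-type count that underlies \cite{AS}.

\begin{lemma}\label{rolle}
Let $J$ be a bounded interval, and let $\Gamma(\lambda)$, $\lambda\in\Lambda\subset J$, be paired sets whose non-initial blocks lie in $[0,m]$. Let $f$ be a real entire function satisfying {\rm(\ref{orth})}, with $f^{(m)}\not\equiv0$. Then $f^{(m)}$ has at least $\sum_\lambda\#\Gamma(\lambda)-m$ zeros in $J$, counting multiplicities.
\end{lemma}

\begin{proof}
Let $Z_j$ be the number of zeros of $f^{(j)}$ in $J$, with multiplicities. For $x\in J$ with $f^{(j)}(x)\ne0$, let $\nu_j(x)$ be the order of vanishing of $f^{(j+1)}$ at $x$. Differentiation lowers the multiplicity of each zero by one. Between two neighbouring zeros of $f^{(j)}$, the zeros of $f^{(j+1)}$ have odd total multiplicity. Hence
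$$Z_{j+1}\ge Z_j-1+\sum_x2\lfloor\nu_j(x)/2\rfloor,\qquad\mbox{so}\qquad Z_m\ge Z_0-m+\sum_{j<m}\sum_x2\lfloor\nu_j(x)/2\rfloor.$$
Each block of $\Gamma(\lambda)$ lies in one block of $\{i:f^{(i)}(\lambda)=0\}$. The initial block of the latter set is counted in $Z_0$. Any other block of it that meets $\Gamma(\lambda)$ has the form $\{j+1,\dots,j+\nu_j(\lambda)\}$ with $j<m$. It contains an even number of elements of $\Gamma(\lambda)$, hence at most $2\lfloor\nu_j(\lambda)/2\rfloor$ of them.
\end{proof}

\begin{lemma}\label{uniq}
Under the assumptions of Theorem {\rm\ref{t2}}, if a non-trivial $f\in B_a$ satisfies {\rm(\ref{orth})}, then $D^*(\tL)\le2a$.
\end{lemma}

\begin{proof}
We may assume that $f$ is real and $\Lambda\neq\emptyset$. Then $f$ is bounded and non-constant, so $f^{(m)}\not\equiv0$. Let $Z$ be the multiset of real zeros of $f^{(m)}$. By Lemma \ref{rolle}, $\#(Z\cap J)\ge\#(\tL\cap J)-m$ for every bounded interval $J$. A long family stays long when the intervals shorter than a given constant are discarded. Therefore $D^*(\tL)\le D^*(Z)$, and Proposition \ref{bm} applies to $f^{(m)}$.
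\end{proof}

By the {\it $m$-jet} of a function we mean its Taylor polynomial of degree $m$ at $0$.

\begin{lemma}\label{jet}
Let $e_1,\dots,e_l$ be non-zero integers, $l>m$. Let $p$ range over the real monic polynomials of a fixed degree, and let $x_1,\dots,x_l$ be distinct non-zero reals. The map sending $(p,x)$ to the $m$-jet of $p(z)\prod(z-x_j)^{e_j}$ is a submersion.
\end{lemma}

\begin{proof}
After division by $\prod(z-x_j)^{e_j}$, the differential is $\delta p-p\sum e_j\delta x_j/(z-x_j)$. The $m$-jets of the functions $1/(z-x_j)$ span all $m$-jets, by Vandermonde's determinant. So the second term yields all jets divisible by $z^\nu$, where $\nu\le\deg p$ is the order of $p$ at $0$. The first term yields $1,z,\dots,z^{\nu-1}$.
\end{proof}

\section{Rational Functions with Lacunary Expansions}

In this section $\Gamma$ is not paired, $m=\max\Gamma$ and $M=(m+1)N$. We run two constructions in parallel, marked by the signs $+$ and $-$.

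A meromorphic function $u$ is {\it $(+)$-lacunary} at $v\in\R$ if it is holomorphic at $v$ and $u^{(\gamma)}(v)=0$ for $\gamma\in\Gamma$. It is {\it $(-)$-lacunary} at $v$ if its principal part at $v$ is a combination of the powers $(z-v)^{-\gamma-1}$, $\gamma\in\Gamma$. In the second case, for entire $f$, the residue of $fu$ at $v$ is a combination of the values $f^{(\gamma)}(v)$, $\gamma\in\Gamma$. Put
$$L=0,\ \ \Gamma_+=\Gamma\qquad\mbox{or}\qquad L=m+1,\ \ \Gamma_-=\{m-j:0\le j\le m,\ j\notin\Gamma\},$$
according to the sign. Then $u$ is $(\pm)$-lacunary at $v$ if and only if $(z-v)^Lu$ is holomorphic at $v$ and its derivatives of the orders $\gamma\in\Gamma_\pm$ vanish there. We call these derivatives the {\it residuals} of $u$ at $v$.

A {\it model} is a rational function written in the form
$$r(z)=p(z)\prod_{i=1}^k(z-v_i)^{-L}\prod_{j}(z-x_j)^{\pm M_j}.$$
Here $p$ is a real monic polynomial, the $M_j$ are positive multiples of $M$, the {\it marked points} $v_i$ and the {\it nodes} $x_j$ are distinct reals, and $p(x_j)\ne0$. The {\it degree} $n$ of the model is defined by $r(z)\sim z^n$ at infinity. Its {\it size} is $K=k+\sum M_j/N$.

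Consider the map that sends $(p,v,x)$, with $\deg p$ fixed, to the residuals of $r$ at all the marked points. The model is {\it stable} if this map vanishes at it and has a surjective differential there.

\begin{theorem}\label{t6}
For each sign there is a stable model without nodes, with $k$ marked points and of degree $n$, such that
$$0<n<kN\ \mbox{ for the sign }+,\qquad n<-kN\ \mbox{ for the sign }-.$$
If $\Gamma=\{0,1,\dots,N-2,N\}$, then $|n|/k$ can be made arbitrarily close to $N\mp1$.
\end{theorem}

We first show that a node can be traded for a tight cluster of marked points. This is a form of the coalescence technique of Birkhoff interpolation, see \cite{LJR}.

\begin{lemma}\label{subst}
If there is a stable model of degree $n$ and size $K$, then there is a stable model of degree $n$ with $K$ marked points and no nodes.
\end{lemma}

\begin{proof}
{\bf 1.} Fix $j$. Take $k_j=M_j/N>m$ points $v_{ji}$ as in Proposition \ref{fe}, and put $r_j=p_j\prod_i(z-v_{ji})^{-L}$ with $p_j$ monic of degree $k_jL\pm M_j=k_j\#\Gamma_\pm$. The residuals of $r_j$ are an affine function of the lower coefficients of $p_j$, and the two dimensions agree.

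We claim that this affine map is bijective. For the sign $+$ this is Proposition \ref{fe}. For the sign $-$, an element of the kernel of the linear part is a rational function $u=O(z^{-M_j-1})$ which is $(-)$-lacunary at the $v_{ji}$ and has no other poles. The residues of $Pu$ sum to zero whenever $\deg P<M_j$. By Proposition \ref{fe} all principal parts of $u$ vanish, so $u=0$.

{\bf 2.} In the given model, replace each factor $(z-x_j)^{\pm M_j}$ by
$$\epsilon^{\pm M_j}r_j\big((z-x_j)/\epsilon\big).$$
Away from $z=x_j$ this is analytic in $\epsilon$ near $0$, and at $\epsilon=0$ it equals the old factor. Let $\Psi_j$ be the product of all the other factors. It is holomorphic and non-zero at $x_j$. Up to non-zero multipliers, the residuals of the new function at the points $x_j+\epsilon v_{ji}$ are those of
$$r_j(\zeta)\,\Psi_j(x_j+\epsilon\zeta)/\Psi_j(x_j)\qquad\mbox{at }\zeta=v_{ji}.$$

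Equate these, and the residuals at the old marked points, to zero. This is a system in $(p,v,x)$ and the $p_j$ which is smooth in $\epsilon$. At $\epsilon=0$ it splits into the residual maps of the given model and of the $r_j$. So it has a solution with surjective differential, and by the implicit function theorem the same is true for small $\epsilon>0$. The resulting function is a model without nodes, of degree $n$, with $K$ marked points. It is stable by the chain rule.
\end{proof}

The next lemma is where an odd block is used.

\begin{lemma}\label{key}
There are real monic polynomials $g$ and $G$ such that $\deg g<N$ and $(gG)^{(\gamma)}(0)=0$ for all $\gamma\in\Gamma$. The zeros of $G$ are real and non-zero, their multiplicities are divisible by $M$, and at least $m+2$ of them are distinct.
\end{lemma}

\begin{proof}
Let $U={\rm span}\{H_\gamma:\gamma\in\Gamma\}$. By Proposition \ref{ka}, its Wronskian has a real zero $s$. Let $A\subset[0,m]$ be the set of orders of vanishing at $s$ of the non-zero elements of $U$. Then $\#A=N$ and $A\ne\{0,\dots,N-1\}$. So the least element $e$ of $\N_0\setminus A$ is less than $N$.

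The operator $\partial_t^2-t\partial_t$ preserves $U$, and it lowers each order $j\ge2$ by exactly two. (This observation is familiar from the study of monodromy-free potentials \cite{DG,GGM}.) Hence
\begin{equation}\label{par}
A\cap\{e,e+2,e+4,\dots\}=\emptyset.
\end{equation}

Choose a basis $u_j$, $j\in A$, of $U$ with $u_j(t)=(t-s)^j/j!+{}$higher terms. For a polynomial $F=\sum F_iz^i$ we have
$$\big(F(z)e^{sz-z^2/2}\big)^{(\gamma)}(0)=\sum_iF_iH_\gamma^{(i)}(s).$$
So $F(\eta z)e^{sz-z^2/2}$, with $\eta\neq0$, is $(+)$-lacunary at $0$ if and only if
\begin{equation}\label{sys}
F_j+\sum_{j<i\le m}\eta^{i-j}u_j^{(i)}(s)F_i=0,\qquad j\in A.
\end{equation}

We look for $F=p(z)\prod_{j=1}^{2m+2}(z-x_j)^M$ with $p$ monic of degree $e$. For $\eta=0$, by (\ref{par}), the system (\ref{sys}) is solved by $p=z^e$ and $\{x_j\}=\{\pm1,\dots,\pm(m+1)\}$. By Lemma \ref{jet} and the implicit function theorem, it has a nearby solution for some $\eta>0$.

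After rescaling, we have a monic $g$ of degree $e$ and distinct non-zero reals $y_j$ such that $g(z)\prod(z-y_j)^Me^{sz-z^2/2}$ is $(+)$-lacunary at $0$. By Lemma \ref{jet} again, a small change of $g$ and the $y_j$ preserves this property when $e^{sz-z^2/2}$ is replaced by
$$(1+sz/T)^T(1-z^2/(2T))^T,$$
where $T$ is a large multiple of $M$. Let $G$ be the product of this polynomial and $\prod(z-y_j)^M$, normalized to be monic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t6}]
{\bf 1.} Take $g$ and $G$ from Lemma \ref{key}. We build models with the single marked point $0$ and with nodes at the zeros of $G$. Their size $K$ satisfies $KN=N+\deg G$.

For the sign $+$ take $p=g$ and $r=pG$. Then $0<n<KN$.

For the sign $-$, note that the matrix $[(z^iG)^{(\gamma)}(0)]$, $0\le i<N$, $\gamma\in\Gamma$, is singular. So there is a non-zero real $u=\sum_{\gamma\in\Gamma}c_\gamma z^{-\gamma-1}$ such that $z^iGu$ has zero residue at $0$ for all $i<N$. The principal part of $Gu$ at $0$ is then $p(z)/z^{m+1}$, where $p\not\equiv0$ and $\deg p\le m-N$. Scale $u$ so that $p$ is monic. The function $r=p/(z^{m+1}G)$ has principal part $u$ at $0$, and its degree is $n\le-N-1-\deg G<-KN$.

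It remains to ensure that $p$ does not vanish at the nodes. By Lemma \ref{jet}, applied with the constant polynomial, any one node can be moved slightly while the others compensate so that the $m$-jet of $G^{\pm1}$ does not change. So we may move the nodes off the zeros of $p$, one after another. Both models are stable by Lemma \ref{jet}. Now apply Lemma \ref{subst}.

{\bf 2.} Let $\Gamma=\{0,\dots,N-2,N\}$, so that $\Gamma_-=\{1\}$. We use Stieltjes' electrostatic argument. The function
$$\mathcal E(v)=(N\mp1)\sum_{i<l}\log(v_l-v_i)+M\sum_i\log(1-v_i^2)$$
on the simplex $-1<v_1<\dots<v_k<1$ has a negative definite Hessian and tends to $-\infty$ at the boundary. So it has a non-degenerate critical point. Consider the model with nodes $1$ and $-1$ given by
$$r(z)=(z^2-1)^{\pm M}\prod_{i=1}^k(z-v_i)^{\pm N-1}.$$

For every $v$, its residual of the highest order at $v_i$ is a non-zero multiple of $\partial\mathcal E/\partial v_i$. For the sign $-$ there are no other residuals. For the sign $+$ the others, of orders $\le N-2$, vanish for every $v$. By Hermite interpolation, they can be varied freely by changing the monic polynomial $p$ of degree $k(N-1)$ with $v$ fixed.

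Hence the model is stable at the critical point. It has $|n|=k(N\mp1)+2M$ and $K=k+2M/N$. Apply Lemma \ref{subst} and let $k\to\infty$.
\end{proof}

\section{Completeness for Paired Sets}

Here we prove the completeness part of Theorem \ref{t2}. Lemma \ref{uniq} gives $CR_C\ge D^*(\tL)/2$. So it suffices, given $2a>D^*(\tL)$, to find a non-trivial $f\in PW_a$ satisfying (\ref{orth}).

\medskip
{\bf 1.} Proposition \ref{bm} gives a non-trivial real function in some $B_{a'}$, $a'<a$, vanishing on $\tL$. Multiply it by $\sin\delta z$, with $\delta$ small, and by a non-trivial real Schwartz function with small spectrum. We get a real Schwartz function $G\in B_a$ which vanishes on $\tL$ and has real zeros tending to both $+\infty$ and $-\infty$.

Put $\Gamma(x)=\emptyset$ for $x\notin\Lambda$. For each real zero $x$ of $G$, enlarge $\Gamma(x)$ by adding the smallest missing elements of $\N_0$, until $\#\Gamma(x)$ equals the multiplicity of $x$. The new sets are paired, and their non-initial blocks lie in $[0,m]$. We shall satisfy (\ref{orth}) for this larger system.

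\medskip
{\bf 2.} Let $q$ be the monic polynomial whose zeros are those of $G$ in $J=(-R,R)$, with the same multiplicities. For a real polynomial $p$ with $\deg p\le\deg q$, define $f_R$ by
$$f_R^{(m)}=F_R:=Gp/q,\qquad f_R(0)=\dots=f_R^{(m-1)}(0)=0.$$
The points of $J$ impose $\deg q$ linear conditions (\ref{orth}) on $f_R$. So they are satisfied for some $p\not\equiv0$. Write $p=p_1p_2$, where $p_1$ is monic and carries the zeros of $p$ in $J$.

The zeros of $F_R$ in $J$ are those of $p_1$. By Lemma \ref{rolle}, every interval contains at least as many zeros of $p_1$ as of $q$, minus $m$. In particular, $\deg p_2\le m$. Apply the same bound to $(x,\infty)$ and to $(-\infty,x]$, and use $\deg p_1\le\deg q$. It follows that the numbers of zeros of $p_1$ and of $q$ in $(x,\infty)$ differ by at most $m$.

This difference, times $\pi$, is the boundary value at $x$ of a bounded branch of $\arg(p_1/q)$ in the upper half-plane. Hence $(p_1/q)^{1/2m}$ has non-negative real part there. By the Schwarz lemma, the function $h=|p_1/q|\,/\,|(p_1/q)(i)|$ satisfies
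$$C^{-1}(1+|x|)^{-4m}\le h(x+i)\le C(1+|x|)^{4m},\qquad x\in\R,$$
with $C$ independent of $R$. Scale $p$ so that the largest coefficient of $\tilde p_2=|(p_1/q)(i)|\,p_2$ has modulus one. Then $|F_R|=h\,|\tilde p_2G|$, and
$$|F_R(x+i)|\le C(1+|x|)^{5m}|G(x+i)|.$$

\medskip
{\bf 3.} The functions $F_R$ are therefore bounded in $B_a$. Along a sequence $R\to\infty$, the polynomials $\tilde p_2$ converge to a non-zero polynomial, and $F_R\to F\in B_a$ locally uniformly. The lower bound for $h$ shows that $F\not\equiv0$. Since $F(x+i)$ decreases faster than any power of $|x|$, the Fourier transform of $F$ is smooth. So $F$ is a Schwartz function.

The functions $f_R$ converge to a real entire $f$ with $f^{(m)}=F$, and $f$ satisfies (\ref{orth}). In particular, $f$ vanishes at all real zeros of $G$. By Rolle's theorem, each $f^{(j)}$ has zeros tending to $\pm\infty$. If $f^{(j+1)}$ is rapidly decreasing, then $f^{(j)}$ has limits at $\pm\infty$, and these must be zero. So $f^{(j)}$ is rapidly decreasing as well. Descending from $j=m-1$, we find that $f$ is a Schwartz function. Since $f^{(m)}=F$, its spectrum lies in $[-a,a]$. \qed

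\section{Completeness for Non-paired Sets}

We now place a small copy of a stable model near each point of an infinite set. Put $\Delta_x=\{z:|z-x|\le1/8\}$.

\begin{lemma}\label{glue}
Fix $B>0$ and a stable model without nodes, with $k$ marked points and of degree $n\ne0$. There is $\eta>0$ with the following property.

Let $X\subset\R$ have mutual distances greater than $1/2$, and let $\Phi_0$ be a real meromorphic function. Suppose that for each $x\in X$ the function $\Psi_x=\Phi_0/(z-x)^n$ is holomorphic and zero-free in $|z-x|<1/4$, with $|\Psi_x'/\Psi_x|\le B$ there. Then there are a meromorphic function $\Phi$ and $\eta$-separated sets $\Lambda_x\subset(x-\frac1{16},x+\frac1{16})$, $\#\Lambda_x=k$, such that

{\rm(i)} $\Phi$ is $(\pm)$-lacunary at the points of $\Lambda_x$ and holomorphic elsewhere in $\Delta_x$;

{\rm(ii)} $\Phi/\Phi_0$ is holomorphic and $1/2\le|\Phi/\Phi_0|\le2$ outside the interiors of the $\Delta_x$.
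\end{lemma}

\begin{proof}
Call a model {\it centred} if $r(z)=z^n(1+O(z^{-2}))$ at infinity. This is one affine condition on $(p,v)$. Translating a model by $c$ keeps its residuals and changes the coefficient of $z^{n-1}$ by $-nc$. So we may assume that the given model is centred, and the residual map restricted to centred models is still a submersion at it.

Fix an open disc $\Delta$ about $0$ containing the marked points. Fix also a small compact convex neighbourhood $\mathcal K$ of the given model among the centred ones. The implicit function theorem gives $\delta>0$ and a continuous map $h\mapsto r[h]\in\mathcal K$, defined for real holomorphic $h$ on $\Delta$ with $\sup|h-1|\le\delta$, such that $r[h]\,h$ is $(\pm)$-lacunary at the marked points of $r[h]$.

For a family $(r_x)\in\mathcal K^X$ and a small $\epsilon>0$, put
$$\Phi=\Phi_0\prod_{x\in X}\rho_x,\qquad\rho_x(z)=\zeta^{-n}r_x(\zeta),\quad\zeta=(z-x)/\epsilon.$$
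Since the models are centred, $|\rho_x(z)-1|\le C\epsilon^2|z-x|^{-2}$ for $|z-x|\ge1/8$. So the product converges, and (ii) holds for small $\epsilon$.

Near $x$ we have $\Phi(x+\epsilon\zeta)=c_x\,r_x(\zeta)h_x(\zeta)$. Here $h_x(\zeta)$ is the value of $\Psi_x\prod_{y\ne x}\rho_y$ at $x+\epsilon\zeta$, divided by its value at $x$. Thus $|h_x-1|\le C\epsilon$ on $\Delta$, where $C$ depends only on the model and $B$.

Fix $\epsilon$ small, with $C\epsilon\le\delta$. The map $(r_x)\mapsto(r[h_x])$ sends $\mathcal K^X$ into itself. It is continuous in the product topology, because the products converge uniformly. By the Schauder--Tychonoff theorem it has a fixed point. For this family (i) holds, with $\Lambda_x$ the image of the marked points of $r_x$ under $\zeta\mapsto x+\epsilon\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}{\rm(ii)}]
{\bf 1.} Take the model of sign $+$ from Theorem \ref{t6}. Apply Lemma \ref{glue} with $X=\Z\setminus\{0\}$ and $\Phi_0=(\sin\pi z/z)^n$. The function $\Phi$ is entire and non-trivial. By (ii) and the maximum principle, it belongs to $PW_{n/2}$. It satisfies (\ref{orth}) on the separated set $\Lambda_1=\bigcup\Lambda_x$, which has $D^-=D^+=k$. Hence
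\begin{equation}\label{low}
CR(\Lambda_1,\Gamma)\le\frac n2=\frac n{2k}D^-(\Lambda_1)<\frac N2D^-(\Lambda_1).
\end{equation}

{\bf 2.} Take the model of sign $-$, and fix $0<\delta<1$ with $|n|>(1+\delta)kN$. We shall construct quadrature formulas that recover $f(w)$, $|w|\le1$, from the data (\ref{orth}) at remote points.

Choose an even Lipschitz function $\theta:\R\to[0,1+\delta]$ which vanishes exactly on $[-1,1]$, such that $\theta-1$ has compact support and integral zero. For $R\ge2$ put
$$\Theta(x)=\int_0^x\theta(t/R)\,dt,\qquad X=\Theta^{-1}\big(\tfrac12+\Z\big),\qquad\Pi(z)=\prod_{x\in X,\,x>0}\Big(1-\frac{z^2}{x^2}\Big).$$
The points of $X$ lie outside $[-R,R]$ and are at least $1/(1+\delta)$ apart. Since $\Theta(x)=x$ for large $|x|$, the ratio $\Pi(z)/\cos\pi z$ is a rational function with a finite non-zero limit at infinity.

The number of points of $X$ in an interval differs from the increment of $\Theta$ by at most one. Hence, for $x\in X$ and $|z-x|<1/4$, integration by parts gives
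$$\frac{\Pi'(z)}{\Pi(z)}-\frac1{z-x}={\rm p.v.}\!\sum_{y\in X,\ |y-x|>1}\frac1{x-y}+O(1)=\int_{|t-x|>1}\frac{\theta(t/R)-1}{x-t}\,dt+O(1),$$
with absolute constants in $O(1)$. After the substitution $t=Rs$, the integral is a truncated Hilbert transform of the compactly supported Lipschitz function $\theta-1$. So it is bounded uniformly in $x$ and $R$.

Thus Lemma \ref{glue} applies to $\Phi_0=\Pi^n/(z-w)$, for every $w\in[-1,1]$. The constant $B$, and hence $\eta$, does not depend on $R$ or $w$.

\medskip
{\bf 3.} Let $f\in PW_a$ with $2a<|n|$. For large $|z|$ outside the interiors of the $\Delta_x$ we have $|\Phi(z)|\le C|z|^{-1}e^{-\pi|n||{\rm Im}\,z|}$, where $C$ may depend on $R$. So the integrals of $f\Phi$ over the circles $|z|=T$, $T\in\N$, tend to zero. The function $\Phi$ has a simple pole at $w$, and the residue theorem gives
$$f(w)=\sum_{x\in X}\ell_x(f),\qquad\ell_x(f)=c\oint_{\partial\Delta_x}f\Phi\,dz,$$
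with $c$ independent of $f$. By Lemma \ref{glue}(i), $\ell_x(f)$ is a linear combination of the values $f^{(\gamma)}(\lambda)$, $\lambda\in\Lambda_x$, $\gamma\in\Gamma$. By (\ref{pp}) and the Cauchy--Schwarz inequality,
$$\sum_{|x|>T}|\ell_x(f)|\le CT^{-1/2}\|f\|_2,$$
with $C$ independent of $f$ and $a$. Hence, given $w$, $R$ and $\tau>0$, there are finitely many sets $\Lambda_x$, $|x|>R$, such that (\ref{orth}) on their union implies $|f(w)|\le\tau\|f\|_2$.

Let $w_1,w_2,\dots$ list each rational in $[-1,1]$ infinitely often. At stage $j$, take such a finite union for $w=w_j$ and $\tau=1/j$, with $R$ exceeding by at least one the moduli of all centres $x$ used earlier. Let $\Lambda_2$ be the union over all stages. It is separated, and $D^+(\Lambda_2)\le(1+\delta)k$.

If $f\in PW_a$, $2a<|n|$, satisfies (\ref{orth}) on $\Lambda_2$, then $f$ vanishes at every $w_j$. So $f\equiv0$. Therefore
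\begin{equation}\label{high}
CR(\Lambda_2,\Gamma)\ge\frac{|n|}2\ge\frac{|n|}{2(1+\delta)k}D^+(\Lambda_2).
\end{equation}
Since $|n|>(1+\delta)kN$, this gives $CR(\Lambda_2,\Gamma)>\frac N2D^+(\Lambda_2)$.
\end{proof}

The idea of forcing completeness by adjusting successive remote pieces of $\Lambda$ goes back to Landau \cite{L1}.

\section{Deficiency and Exceptional Sets}

Both proofs in this section turn (\ref{orth}) into zeros of high multiplicity. The first is a Pl\"ucker-type count for Wronskians. The second uses an auxiliary polynomial found by counting dimensions, as in Diophantine approximation and the theory of jet differentials.

\begin{proof}[Proof of Theorem \ref{t4}]
(i) Let $U$ be a $d$-dimensional space of transforms of measures on $[a,b]$ satisfying (\ref{orth}). Its Wronskian $W\not\equiv0$ is the transform of a measure on $[da,db]$.

Fix $\lambda\in\Lambda$, and let $o_1<\dots<o_d$ be the orders of vanishing at $\lambda$ of the non-zero elements of $U$. None of them lies in $\Gamma$. So $\sum o_i+\sum_\Gamma\gamma\ge\binom{d+N}2$, and $W$ vanishes at $\lambda$ to order at least
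$$\sum o_i-\binom d2\ge dN-\kappa.$$
Proposition \ref{bm}, applied after a modulation, gives $(dN-\kappa)D^*(\Lambda)\le d(b-a)$. This is the required bound on $d$.

(ii) We use the standard mass transport argument. Let $k_x$ be the reproducing kernel of $PW_a$, and define $T:PW_a\to\ell^2(\Lambda\times\Gamma)$ by $Tf=(f^{(\gamma)}(\lambda))$. Let $P$ be the projection onto $\ker T$, and let $T=V|T|$ be the polar decomposition. The operators $P$ and $V$ are the strong limits of $\epsilon(T^*T+\epsilon)^{-1}$ and $T(T^*T+\epsilon)^{-1/2}$ as $\epsilon\to0$. So they depend measurably on $\Lambda$ and are covariant under translations.

Let $2a<N\rho$. The ergodic theorem on dyadic intervals gives $D^*(\Lambda)\ge\rho$ almost surely. By (i), $\int_\R\|Pk_x\|^2dx=\dim\ker T$ is bounded by a constant. But $\Ee\|Pk_x\|^2$ does not depend on $x$. So it is zero, and $T$ is almost surely injective.

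Conversely, suppose that $T$ is injective with positive probability. By ergodicity it is so almost surely, and then $V$ is an isometry. Let $\phi_{\lambda,\gamma}$ be the images under $V^*$ of the standard basis vectors. They have norm at most one, and $\sum|\phi_{\lambda,\gamma}(x)|^2=\|Vk_x\|^2=2a$. Split the sum over $\lambda$ into unit intervals and use stationarity:
$$2a=\Ee\sum_{\lambda,\gamma}\int_0^1|\phi_{\lambda,\gamma}|^2dx=\Ee\sum_{\lambda\in\Lambda\cap[0,1)}\sum_\gamma\int_\R|\phi_{\lambda,\gamma}|^2dx\le N\rho.$$

Finally, translating $\Lambda$ does not change $CR$, and a uniformly random translate of a periodic set is stationary and ergodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Consider polynomials in variables $y_0,y_1,\dots$, where $y_j$ has weight $j$. Let $\partial$ be the derivation with $\partial y_j=y_{j+1}$. Let $\sigma$ be the substitution $y_\gamma=0$, $\gamma\in\Gamma$. It suffices to find $Q\ne0$, homogeneous of some degree $d\ge1$, such that
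\begin{equation}\label{aux}
\sigma\partial^jQ=0,\qquad0\le j<\beta d.
\end{equation}
Indeed, $Q(f,f',\dots)$ then belongs to $B_{da}$ and vanishes to order at least $\beta d$ on $\Lambda$. Since $\beta dD^*(\Lambda)>2da$, it vanishes identically by Proposition \ref{bm}.

Let $c(d,w)$ be the number of monomials of degree $d$ and weight $w$. Let $c_\Gamma(d,w)$ count those that contain no $y_\gamma$ with $\gamma\in\Gamma$. If (\ref{aux}) has no non-zero solution, then
$$c(d,w)\le\sum_{0\le j<\beta d}c_\Gamma(d,w+j),\qquad d\ge1,\ w\ge0.$$
Multiply by $q^{(1+\beta)d+w}$, where $0<q<1$, and sum over $d$ and $w$. Since $\sum_{0\le j<\beta d}q^{\beta d-j}\le1/(1-q)$, we obtain
\begin{equation}\label{gen}
\prod_{j\ge1}\frac1{1-q^{j+\beta}}-1\le\frac1{1-q}\prod_{j\in\N_0\setminus\Gamma}\frac1{1-q^{j+1}}\le C(1-q)^{N-1}\mathcal P(q),
\end{equation}
where $\mathcal P(q)=\prod_{j\ge1}(1-q^j)^{-1}$.

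The function $\psi(t)=\log(1-q^t)$ is increasing and concave, with $\psi(\infty)=0$ and $\psi'(1)\le1$. Hence
$$\sum_{j\ge1}\big(\psi(j+\beta)-\psi(j)\big)\le\beta\sum_{j\ge1}\psi'(j)\le\beta\big(1-\log(1-q)\big).$$
So the first product in (\ref{gen}) is at least $e^{-\beta}(1-q)^\beta\mathcal P(q)$. This tends to infinity as $q\to1$, because $\mathcal P(q)$ grows faster than any power of $1/(1-q)$. Thus (\ref{gen}) forces $\beta\ge N-1$, a contradiction.
\end{proof}

\section{Frame Property of $E(\Lambda,\Gamma(\lambda))$}

Let $\Lambda$ be separated and $\Gamma(\lambda)\subset[0,m]$. Put $S(f)=\sum_\lambda\sum_{\gamma\in\Gamma(\lambda)}|f^{(\gamma)}(\lambda)|^2$. In view of (\ref{pp}), the system is a frame in $L^2(-a,a)$ if and only if $\|f\|_2^2\le CS(f)$ on $PW_a$. The next lemma completes the proof of Theorem \ref{t2}, and hence of Theorem \ref{t1}. Its proof adapts the arguments of Beurling and Landau, as presented in \cite{OU}.

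\begin{lemma}\label{fr}
{\rm(i)} If all $\Gamma(\lambda)$ are paired and $2a<D^-(\tL)$, the system is a frame in $L^2(-a,a)$.

{\rm(ii)} If $2a>D^-(\tL)$, it is not a frame there, whether or not the sets are paired.
\end{lemma}

\begin{proof}
(i) Choose $a'>a$ with $2a'<D^-(\tL)$. We claim that $\|g\|_\infty^2\le CS(g)$ on $B_{a'}$. Otherwise there are $g_j\in B_{a'}$ and $x_j\in\R$ with $\|g_j\|_\infty=1$, $|g_j(x_j)|\ge1/2$ and $S(g_j)\to0$. Pass to a subsequence along which $g_j(\cdot+x_j)$ converges locally uniformly and $\Lambda-x_j$ converges weakly, together with the labels $\Gamma(\lambda)$. There are finitely many possible labels, so the limit system is again paired. Its lower uniform density is at least $D^-(\tL)$. The limit function is non-trivial and satisfies (\ref{orth}) for this system. This contradicts Lemma \ref{uniq}.

Now take $f\in PW_a$, a Schwartz function $\phi\in B_1$ with $\phi(0)=1$, and $0<\delta<\min\{1,a'-a\}$. Apply the claim to $g(z)=f(z)\phi(\delta(z-x))$, and integrate the inequality $|f(x)|^2\le CS(g)$ over $x$. In the Leibniz formula, each derivative falling on $\phi$ brings a factor $\delta$. Therefore
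$$\|f\|_2^2\le\frac C\delta S(f)+C\delta\sum_{\lambda\in\Lambda}\sum_{j<m}|f^{(j)}(\lambda)|^2\le\frac C\delta S(f)+C'\delta\|f\|_2^2.$$
The constants do not depend on $\delta$, so it remains to take $\delta$ small.

(ii) Choose $b$ with $D^-(\tL)<b<2a$. Choose a Schwartz function $\phi\in B_a$ whose Fourier transform equals $1$ on $[-b/2,b/2]$. Given $T>1$, there is an interval $J$ such that the number of points $j/b\in J$, $j\in\Z$, at distance at least $T$ from its ends exceeds $\#(\tL\cap J)$. So some non-trivial sum $f=\sum c_j\phi(\cdot-j/b)$ over these points satisfies (\ref{orth}) on $\Lambda\cap J$. By Parseval's identity, $\|f\|_2^2\ge b\sum|c_j|^2$. By the Cauchy--Schwarz inequality and the decay of $\phi$ and its derivatives, $S(f)\le CT^{-1}\sum|c_j|^2$. Let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Deleting the last element of each non-initial odd block gives a paired subset of $\Gamma$ with $N-\omega$ elements. Adjoining the next integer to each such block gives a paired superset with $N+\omega$ elements. All three radii are monotone in $\Gamma$. So the inequalities follow from Theorem \ref{t1}(i) and Lemma \ref{fr}(ii).

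For $\Gamma=\{0,\dots,N-2,N\}$ we have $\omega=1$. Use the models from the last statement of Theorem \ref{t6} in (\ref{low}) and (\ref{high}), and let $\delta\to0$. Since $CR_C$ and $FR$ do not exceed $CR$, the sharpness follows.
\end{proof}

\begin{remark}
For $\Gamma=\{0,2,\dots,2N-2\}$ we have $N-\omega=1$. By Theorem A, the lower bounds for $CR_C$ and $FR$ in Theorem {\rm\ref{t3}} are then attained at $\Lambda=\Z$.
\end{remark}

\begin{remark}
We have not found the extreme values of $2CR(\Lambda,\Gamma)/D^*(\Lambda)$ for a general non-paired $\Gamma$. By Theorems {\rm\ref{t1}} and {\rm\ref{t3}}, the infimum lies in $[N-\omega,N)$ and the supremum in $(N,N+\omega]$. Theorem {\rm\ref{t5}} suggests that the infimum is never below $N-1$. To prove this, one would have to exclude square integrable solutions of {\rm(\ref{orth})} that also satisfy the differential equation in that theorem. We do not know how to do so when $\omega\ge2$.
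\end{remark}

\end{document}
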